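\documentclass[a4paper,11pt]{article}
\usepackage{amsthm, amssymb, amsmath, enumerate}

\newtheorem{de}{Definition}
\newtheorem{te}[de]{Theorem}
\newtheorem{pr}[de]{Proposition}
\newtheorem{lm}[de]{Lemma}
\newtheorem{co}[de]{Corollary}
\newtheorem{pb}[de]{Problem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{A characterization of the triangulations \\ with vanishing local $h$-vector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize \emph{\noindent \textbf{Abstract.---}
Stanley asked in 1992 for a characterization of the quasi-geometric triangulations of a simplex whose local $h$-vector is zero. In this article we give one in every dimension. We consider the ways of placing the labels $1,\ldots,d$ on the vertices of a face, subject to the boundary condition of Sperner's lemma, and we call such a labelling thin or thick according to a domination property of a directed graph. The local $h$-vector vanishes if and only if the fundamental class lifts to a cycle of thin labellings, and also if and only if, for each thick labelling, an explicit signed count of the facets around it is zero. The same holds for each coefficient separately and for relative local $h$-vectors. For the proof we expand the degree map of the face ring as a sum of constant term series with disjoint supports. As an application we determine the indecomposable simplices that occur as facets of geometric triangulations with vanishing local $h$-vector.
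}}

\section{Introduction}

Let $\Gamma$ be a triangulation of the simplex with vertex set $V$. For a face $G$ of $\Gamma$, let $\sigma(G)\subset V$ denote its \emph{carrier}, i.e.\ the smallest face of the simplex containing $G$. For $U\subset V$, let $\Gamma_U$ be the subcomplex of faces whose carrier lies in $U$. The \emph{local $h$-polynomial} of $\Gamma$ relative to a face $E$ is
\[
\ell(\Gamma,E;t)=\sum_k \ell_k(\Gamma,E)\,t^k:=\sum_{\sigma(E)\subset U\subset V}(-1)^{|V|-|U|}\,h(\lk_{\Gamma_U}E;t),
\]
where $h$ denotes the usual $h$-polynomial. Its coefficients form the \emph{local $h$-vector} $\ell(\Gamma,E)$, and one writes $\ell(\Gamma)$ when $E=\emptyset$. Stanley introduced $\ell(\Gamma)$ in \cite{S92} to describe the behaviour of $h$-vectors under subdivision, and he showed that it is non-negative for the large class of quasi-geometric triangulations. For the relative version we refer to \cite[\S 2.3]{A16}.

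The sum of the entries of $\ell(\Gamma)$ is the combinatorial Newton number of Gelfand, Kapranov and Zelevinsky (see \cite[Chapter 11]{GKZ}). Local $h$-vectors also give the multiplicities in the decomposition theorem for toric morphisms (\cite{CMM}), and they govern the multiplicities of the eigenvalues of monodromy of Newton nondegenerate singularities (\cite{St17}, \cite{LPS2}). In these applications one wants to know when the alternating sum above cancels completely. This is the following problem (\cite[Problem 4.13]{S92}, see also \cite[Problem 2.12]{A16}).

\begin{pb}[\textbf{Stanley}] \label{problem}
Give an explicit characterization of the quasi-geometric triangulations $\Gamma$ of a simplex such that $\ell(\Gamma)=0$.
\end{pb}

For geometric triangulations of dimension $2$ and $3$ it was solved by de Moura, Gunther, Payne, Schuchardt and Stapledon (\cite[Theorems 1.1 and 1.2]{MGPSS}): all examples arise by conical facet refinements from the trivial triangulation or from the subdivision of a triangle into four triangles. In higher dimension they described the graph of interior edges, and they showed that finitely many starting examples no longer suffice. Larson, Payne and Stapledon gave generators and relations for a module whose Hilbert function is $\ell(\Gamma,E)$ (\cite[Corollary 1.3]{LPS1}). They also proved necessary conditions for vanishing, which say that certain faces have to be pyramids (\cite[Theorem 1.8]{LPS1}, \cite[Section 4]{LPS2}). One of these conditions is a main ingredient in their proof of the monodromy conjecture for simplicial nondegenerate singularities.

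In this article we answer Problem \ref{problem} by a condition which is necessary and sufficient in every dimension (Theorem \ref{main}). It applies to each coefficient $\ell_k(\Gamma,E)$ separately. In Section 2 we define labellings and divide them into thin and thick ones; this only involves the carriers inside a single face. The theorem says that $\ell(\Gamma,E)=0$ precisely when the fundamental class is the image of a cycle of thin labellings. It is enough to test one cycle, which we write down in terms of minimal matchings. The cancellation in the definition of $\ell(\Gamma,E)$, which involves the whole triangulation, thus splits into cancellations of signs $\pm1$ in the stars of the faces that carry a thick labelling. Our answer is a local criterion and not a list of generating moves as in \cite{MGPSS}. The examples in Subsection \ref{subsmain} show that the signs are needed.

In Section 3 we translate thickness into the existence of certain integer arrays, and we attach a tree to every facet. In Section 4 we study the generating series of these arrays. We use them in Section 5 to expand Stanley's bilinear form so that different labellings contribute different monomials, and the theorem follows. We finish with consequences for facets (Corollaries \ref{cofacet} and \ref{coindec}).

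Two reductions can be made at once.
\begin{itemize}
\item Homology may be taken over $\Q$. Indeed, a homology ball or sphere over any field is one over $\Q$, by the universal coefficient theorem.
\item We may assume that $|E|<|V|$, because $\ell(\Gamma,E;t)=1$ when $E$ is a facet.
\end{itemize}

\section{Triangulations and their local face modules}

\subsection{Quasi-geometric triangulations}

A \emph{homology triangulation} of the simplex $2^V$ is a finite simplicial complex $\Gamma$ with an order-preserving map $\sigma:\Gamma\to 2^V$ such that, for each $U\subset V$, the complex $\Gamma_U=\sigma^{-1}(2^U)$ is a homology ball of dimension $|U|-1$ whose set of interior faces is $\sigma^{-1}(U)$. It is \emph{quasi-geometric} if $|\bigcup_{u\in G}\sigma(u)|\geq |G|$ for all $G\in\Gamma$, and \emph{vertex-induced} if $\bigcup_{u\in G}\sigma(u)=\sigma(G)$ for all $G\in\Gamma$. Geometric triangulations are vertex-induced, and vertex-induced ones are quasi-geometric (see \cite[\S 2.1]{A16}).

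Throughout we fix a quasi-geometric homology triangulation $\Gamma$ and a face $E$. We put
\[
\Delta:=\lk_\Gamma E,\qquad d:=|V|-|E|\geq1,\qquad [d]:=\{1,\ldots,d\},\qquad \ell_k:=\ell_k(\Gamma,E),
\]
and we denote the vertex set of $\Delta$ by $W$. A face $G$ of $\Delta$ is \emph{interior} if $\sigma(G\cup E)=V$. If $\sigma(E)\neq V$, then $\Delta$ is a homology ball of dimension $d-1$ whose boundary $\partial\Delta$ consists of the non-interior faces. Otherwise $\Delta$ is a homology sphere and all its faces are interior.

A \emph{ridge}, i.e.\ a face with $d-1$ vertices, lies in two facets if it is interior and in one facet if it is not. We fix an orientation of $\Delta$. This is an alternating function $\varepsilon$ from ordered facets to $\{\pm1\}$ such that $\varepsilon(R,u)=-\varepsilon(R,u')$ whenever $R\cup\{u\}$ and $R\cup\{u'\}$ are the two facets through an ordered interior ridge $R$.

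We identify $V\setminus\sigma(E)$ with $\{1,\ldots,b\}$, where $b\leq d$, and we put
\[
P_i:=\{u\in W \mid i\in\sigma(u)\}\quad (1\leq i\leq b),\qquad P_i:=W\quad (b<i\leq d).
\]
The main case to keep in mind is that of a geometric triangulation and $E=\emptyset$. Then $\Delta=\Gamma$, and $P_i$ is the set of vertices whose $i$th barycentric coordinate is positive.

\subsection{Some combinatorial data associated to a triangulation} \label{subsdata}

A \emph{labelling} is a map $\pi:[d]\to W$ such that $\pi(i)\in P_i$ for all $i$ and such that $\im\pi$ is a face of $\Delta$. It need not be injective. We also write $\pi=(\pi(1),\ldots,\pi(d))$. A \emph{partial labelling} is defined in the same way, with domain $[d]\setminus\{i\}$ for some $i$. (Labellings occur in \cite[\S 3.1]{LS} as `valid matrices', where they index differential operators in characteristic $2$.)

As $\Gamma$ is quasi-geometric, a non-empty face $G$ of $\Delta$ meets at least $|G|+|E|-|\sigma(E)|+(d-b)=|G|$ of the sets $P_i$. By Hall's marriage theorem, every facet is therefore the image of a labelling.

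The \emph{digraph} of a labelling $\pi$ has vertex set $[d]$ and an arc $i\to j$ whenever $i\neq j$ and $\pi(i)\in P_j$. We call $Y\subset[d]$ \emph{closed} if no arc goes from $[d]\setminus Y$ to $Y$.

\begin{de} \label{defthick}
A labelling $\pi$ is \emph{thick} if there are interior faces $G,G'\subset\im\pi$, possibly equal, such that
\begin{equation} \label{eqthick}
|G\cap\pi(Y)|+|G'\cap\pi(Y)|\leq |Y|\qquad\mbox{for every closed set } Y.
\end{equation}
Otherwise it is \emph{thin}. For $0\leq k\leq d$, it is \emph{$k$-thick} if one can moreover take $|G|\leq k$ and $|G'|\leq d-k$.
\end{de}

Since $[d]$ is closed, a thick labelling is $k$-thick for some $k$. If $\Gamma$ is vertex-induced and $E=\emptyset$, then the interior faces in $\im\pi$ are the images of the dominating sets of the digraph. In that case $\pi$ is thick if and only if there are dominating sets $A$ and $A'$ with $|A\cap Y|+|A'\cap Y|\leq|Y|$ for all closed $Y$.

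\begin{de}
A \emph{cycle} is a formal sum $c=\sum c(\pi)\pi$ of labellings with integer coefficients such that, for every partial labelling $\rho$ with interior image,
\[
\sum_{\pi \textnormal{ extends } \rho}c(\pi)=0.
\]
Its \emph{degree} is $\sum_{\im\pi=F}\varepsilon(\pi)c(\pi)$, where $F$ is any facet of $\Delta$.
\end{de}

The graphs $\{(i,\pi(i))\mid i\in[d]\}$ of the labellings are the facets of a simplicial complex, which is mapped to $\Delta$ by $(i,u)\mapsto u$. Our cycles are its $(d-1)$-cycles relative to the preimage of $\partial\Delta$. The image of a cycle is a multiple of the fundamental class of $(\Delta,\partial\Delta)$, and the degree is that multiple. In particular it does not depend on $F$.

We now describe a distinguished cycle. Let $0$ be a symbol not in $W$, and put $\bar X:=X\cup\{0\}$ for $X\subset W$. Let $B$ be the bipartite graph with edges $(i,u)$, where $i\in[d]$ and $u\in\bar P_i$. We fix real weights $\omega_{iu}$ on its edges that are linearly independent over $\Q$. For a facet $F$ and $v\in\bar F$, let $M_{F,v}$ be the perfect matching of minimal weight between $[d]$ and $\bar F\setminus\{v\}$ in $B$. (For rapidly increasing weights this just means that one orders the edges and compares matchings lexicographically.) Let $m_F$ be the labelling given by $M_{F,0}$. We will see in Lemma \ref{lmtree} that all these matchings exist, and that in their union $\bigcup_vM_{F,v}$ each $i\in[d]$ has exactly one neighbour $p_F(i)\in\bar F$ besides $m_F(i)$.

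We say that a map $\pi:[d]\to\bar F$ is \emph{attached} to $F$ if $\pi(i)\in\{m_F(i),p_F(i)\}$ for all $i$, and we then put
\[
s_F(\pi):=\varepsilon(m_F)\cdot(-1)^{|\{i\,\mid\,\pi(i)=p_F(i)\}|}.
\]

\begin{de}
The \emph{multiplicity} of a labelling $\pi$ is $c_\omega(\pi):=\sum_F s_F(\pi)$, where $F$ runs over the facets to which $\pi$ is attached.
\end{de}

Only facets containing $\im\pi$ occur in this sum.

\subsection{The local face module}

Let $a_{iu}$ be indeterminates indexed by the edges of $B$, put $a_{iu}:=0$ for the other pairs, and let $K:=\Q(a)$. The face ring $K[\Delta]$ is the quotient of $K[x]:=K[x_u\mid u\in W]$ by the monomials whose support is not a face. We write $x^G:=\prod_{u\in G}x_u$, and we let $I\subset K[\Delta]$ be the ideal generated by the $x^G$ with $G$ interior. By a monomial in $I_k$ we mean a monomial of degree $k$ whose support is an interior face. Put
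\[
\theta_i:=\sum_{u\in P_i}a_{iu}x_u,\qquad D_F:=\varepsilon(u_1,\ldots,u_d)\det(a_{iu_j})_{i,j}\quad\mbox{for a facet } F=\{u_1,\ldots,u_d\}.
\]
We have $D_F\neq0$ because $F$ is the image of a labelling. So $\theta=(\theta_1,\ldots,\theta_d)$ is a linear system of parameters, and it is special in the sense of Stanley. We will use two known facts about $A:=K[\Delta]/(\theta)$.
\\ \\
\textsc{Fact 1}: The image of $I_k$ in $A_k$ has dimension $\ell_k$ (\cite[Theorem 4.6]{S92} for $E=\emptyset$; see \cite[\S 2.3]{A16} and \cite[Sections 1 and 3]{LPS1} for general $E$). The image of $I$ in $A$ is called the \emph{local face module}.
\\ \\
\textsc{Fact 2}: The space $(I/\theta I)_d$ has dimension $1$, and multiplication gives a perfect pairing $A_k\times(I/\theta I)_{d-k}\to(I/\theta I)_d$. This holds because $K[\Delta]$ is Cohen--Macaulay with graded canonical module $I$ (\cite[Sections II.5 and II.7]{S96}).
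\\ \\
The resulting bilinear form on the local face module is due to Stanley (\cite[Corollary 4.19]{S92}, see also \cite[\S 2.2]{LS}).

\subsection{The formula of Brion for the degree map}

For a facet $F$, let $y^F\in K^W$ be the unique point with support in $F$ such that
\[
a_{i0}+\theta_i(y^F)=0\qquad\mbox{for all } i\in[d].
\]
Let $K_0:=\Q(a_{iu}\mid u\in W)$. The coordinates $y^F_u$, $u\in F$, are linearly independent linear forms in $a_{10},\ldots,a_{d0}$ over $K_0$. For $f\in K[x]$ we put
\begin{equation} \label{eqbrion}
\int f:=\sum_{F\textnormal{ facet}}\frac{f(y^F)}{D_F\prod_{u\in F}y^F_u}.
\end{equation}
This only depends on the class of $f$ in $K[\Delta]$. The next lemma is the version for balls of a formula of Brion (\cite{B97}). We include the standard proof.

\begin{lm} \label{lmbrion}
For every monomial $f\in I$ one has $\int f\in K_0[a_{10},\ldots,a_{d0}]$. The map $\int$ induces an isomorphism $(I/\theta I)_d\to K$ which sends $D_Fx^F$ to $1$ for every facet $F$.
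\end{lm}

\noindent \emph{Proof.}
As functions of $a_{10},\ldots,a_{d0}$, the terms of (\ref{eqbrion}) have at most simple poles along the hyperplanes $y^F_u=0$. Write $F=R\cup\{u\}$ with $R$ ordered. By Cramer's rule $D_Fy^F_u=-\varepsilon(R,u)\lambda_R$, where $\lambda_R$ is the minor of $(a_{iv})$ with columns $(R,0)$. On the hyperplane $\lambda_R=0$ the point $y^F$ becomes the unique solution $y^R$ with support in $R$. So the polar part of the term of $F$ along this hyperplane is
\[
-\frac{\varepsilon(R,u)}{\lambda_R}\cdot\frac{f(y^R)}{\prod_{v\in R}y^R_v}.
\]
If $R$ is interior, this cancels against the other facet through $R$. If not, then $f(y^R)=0$. Hence $\int f$ is a polynomial in the $a_{i0}$. It is homogeneous of degree $\deg f-d$. For $f\in I_{d-1}$ we get $\int f=0$, and so $\int\theta_if=-a_{i0}\int f=0$. Finally $\int D_Fx^F=1$ by (\ref{eqbrion}), and we conclude by Fact 2.
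\hfill $\blacksquare$
\\ \\
Together with Facts 1 and 2 this gives:

\begin{co} \label{copairing}
One has $\ell_k=0$ if and only if $\int fg=0$ for all monomials $f\in I_k$ and $g\in I_{d-k}$.
\end{co}

\section{Preliminary results on labellings}

We will need slightly more general maps than labellings. A \emph{selection} is a map $\pi:J\to\bar W$, with $J\subset[d]$, such that $\pi(i)\in\bar P_i$ for all $i\in J$. A \emph{$\pi$-array} is a family of integers $N=(N_{iu})$, indexed by the edges of $B$, whose rows $i\notin J$ are zero and whose rows $i\in J$ satisfy
\[
\sum_{u\in\bar P_i}N_{iu}=-1,\qquad N_{iu}\geq0\quad\mbox{for } u\neq\pi(i).
\]
Its \emph{type} is the Laurent monomial $x^\beta$ with $\beta_u:=-\sum_iN_{iu}$ for $u\in W$. The negative entries of $N$ are exactly the $N_{i,\pi(i)}$, so $N$ determines $\pi$. The \emph{basic} $\pi$-array has $N_{i,\pi(i)}=-1$ for $i\in J$ and no other non-zero entries.

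\begin{lm} \label{lmsupport}
Let $N$ be a $\pi$-array whose type is a monomial $f\in K[x]$. Then the support of $f$ lies in $\im\pi$, and the columns of $N$ indexed by $W\setminus\im\pi$ are zero. If $0\notin\im\pi$, then $\deg f\geq|J|$, and in case of equality the column indexed by $0$ is zero too.
\end{lm}

\noindent \emph{Proof.}
A column indexed by $u\notin\im\pi$ has non-negative entries. Their sum is $-\beta_u\leq0$ if $u\in W$, and it is $\deg f-|J|$ if $u=0$.
\hfill $\blacksquare$

\begin{pr} \label{prflow}
A labelling $\pi$ is $k$-thick if and only if there are monomials $f\in I_k$ and $g\in I_{d-k}$ and a $\pi$-array of type $fg$.
\end{pr}

\noindent \emph{Proof.}
Let $N$ be a $\pi$-array of type $fg=x^\beta$, and let $G$ and $G'$ be the supports of $f$ and $g$. By Lemma \ref{lmsupport} they lie in $\im\pi$, and all non-zero columns of $N$ are indexed by $\im\pi$. Let $Y$ be closed and put $Z:=\pi(Y)$. If $j\in Y$ and $N_{ju}\neq0$, then $u=\pi(i)\in P_j$ for some $i$, so $i\in Y$ and $u\in Z$. The entries of row $j$ in the columns $Z$ thus add up to $-1$. If $j\notin Y$, then $\pi(j)\notin Z$, because $\pi(j)=\pi(j')$ with $j'\in Y$ would give an arc $j\to j'$. The entries of row $j$ in the columns $Z$ are then non-negative. We find
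\[
|G\cap Z|+|G'\cap Z|\leq\sum_{u\in Z}\beta_u\leq|Y|,
\]
so $\pi$ is $k$-thick.

Conversely, let $G$ and $G'$ be as in Definition \ref{defthick}, with $|G|\leq k$ and $|G'|\leq d-k$. Write $x^Gx^{G'}=x_{u_1}\cdots x_{u_r}$. Let $Y_s$ be the set of all $i$ from which a directed path, possibly of length $0$, leads to $\pi^{-1}(u_s)$. For $S\subset\{1,\ldots,r\}$ the set $Y:=\bigcup_{s\in S}Y_s$ is closed, and $u_s\in\pi(Y)$ for all $s\in S$. So (\ref{eqthick}) gives $|S|\leq|Y|$. By Hall's theorem there are distinct elements $i_s\in Y_s$, $1\leq s\leq r$.

Given an arc $i\to j$ and a $\pi$-array $N$, we may add $1$ to $N_{j,\pi(i)}$ and subtract $1$ from $N_{j,\pi(j)}$. The result is a $\pi$-array, and the type gets multiplied by $x_{\pi(j)}/x_{\pi(i)}$. We start from the basic array, which has type $\prod_ix_{\pi(i)}$, and for each $s$ we apply this operation to the arcs of a path from $i_s$ to $\pi^{-1}(u_s)$. We end with a $\pi$-array of type
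\[
x^Gx^{G'}\prod_{i\notin\{i_1,\ldots,i_r\}}x_{\pi(i)}.
\]
We distribute the last $d-r$ factors over $x^G$ and $x^{G'}$ so as to obtain $f\in I_k$ and $g\in I_{d-k}$.
\hfill $\blacksquare$
\\ \\
We turn to the matchings of Subsection \ref{subsdata}. The tree in the next lemma is the linkage tree of Sturmfels and Zelevinsky (\cite{SZ}), here for a matrix with prescribed zeros. The \emph{weight} of a Laurent monomial $a^N=\prod a_{iu}^{N_{iu}}$ is $\sum\omega_{iu}N_{iu}$. Different monomials have different weights. Let $\val$ be the valuation on $K$ which sends a polynomial to the least weight of its monomials.

\begin{lm} \label{lmtree}
Let $F$ be a facet.
\begin{enumerate}[(1)]
\item The matchings $M_{F,v}$, $v\in\bar F$, exist. Their union is a spanning tree on $[d]\sqcup\bar F$ in which each $i\in[d]$ has exactly two neighbours.
\item The only map attached to $F$ whose image contains $F$ is $m_F$.
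\item For every $\pi$ attached to $F$ there is $\xi\in\R^{\bar F}$ with $\xi_0=0$ such that
\[
\delta_{iu}:=(\omega_{iu}+\xi_u)-(\omega_{i,\pi(i)}+\xi_{\pi(i)})>0
\]
for all $i\in[d]$ and all $u\in\bar F\cap\bar P_i$ different from $\pi(i)$.
\end{enumerate}
\end{lm}

\noindent \emph{Proof.}
Put $y^F_0:=1$ and $\eta_u:=\val(y^F_u)$ for $u\in\bar F$. We have $\sum_{u\in\bar F\cap\bar P_i}a_{iu}y^F_u=0$, so the minimum $\mu_i$ of the numbers $\omega_{iu}+\eta_u$, $u\in\bar F\cap\bar P_i$, is attained at least twice. Let $T$ be the set of edges $(i,u)$ where it is attained. A circuit in $T$ would give a vanishing alternating sum of weights, which is impossible. So $T$ is a forest with $2d+1$ vertices and at least $2d$ edges. It is then a spanning tree, and each $i$ has exactly two neighbours.

Let $v\in\bar F$, and match each $i$ with its neighbour that is farther from $v$ in $T$. This is a perfect matching between $[d]$ and $\bar F\setminus\{v\}$. Its weight is $\sum_i\mu_i-\sum_{u\neq v}\eta_u$, which is a lower bound for the weight of any such matching. Hence it is $M_{F,v}$. If $u$ and $u'$ are the neighbours of $i$, then $(i,u)\in M_{F,u'}$. So the union of the matchings is $T$, which proves (1). Statement (2) holds because a forest has at most one perfect matching.

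Let $\pi$ be attached to $F$, and let $\pi'(i)$ be the other neighbour of $i$. As $T$ is a tree, there is $\zeta\in\Z^{\bar F}$ with $\zeta_0=0$ and $\zeta_{\pi'(i)}-\zeta_{\pi(i)}=1$ for all $i$. For small $e>0$ the vector $\xi:=\eta+e\zeta$ satisfies (3).
\hfill $\blacksquare$

\section{Some constant terms}

To decide whether the integrals in Corollary \ref{copairing} vanish, we will expand them as Laurent series in the $a_{iu}$. The series that occur are of $A$-hypergeometric type; for their use in the study of rational functions see Cattani, Dickenstein and Sturmfels (\cite[Section 2]{CDS}). We prove the three properties that we need.

Let $\mathcal M$ be the $\Q[a]$-module of all formal sums $\sum_Nq_Na^N$ of Laurent monomials with rational coefficients. Let $\Lambda\subset\mathcal M$ consist of the sums that have only finitely many terms of weight below any given bound. Then $\Lambda$ is a field, and it contains $\Q[a]$ and hence $K$.

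Put $x_0:=1$ and $l_i:=a_{i0}+\theta_i$. For $v\in\bar P_i$, let
\[
e_{iv}:=\sum_{n\geq0}(-1)^n\frac{(l_i-a_{iv}x_v)^n}{(a_{iv}x_v)^{n+1}}
\]
be the formal expansion of $1/l_i$ with leading term $1/(a_{iv}x_v)$. For a selection $\pi$ with domain $J$ and a monomial $f$ in the $x_u$, we define $S_\pi(f)\in\mathcal M$ as the constant term of $f\prod_{i\in J}e_{i,\pi(i)}$ with respect to the variables $x_u$, $u\in W$. By the multinomial theorem,
\begin{equation} \label{eqseries}
S_\pi(f)=\sum_N\Bigg(\prod_{i\in J}\frac{(-1)^{n_i}\,n_i!}{\prod_{u\neq\pi(i)}N_{iu}!}\Bigg)a^N,\qquad n_i:=\sum_{u\neq\pi(i)}N_{iu},
\end{equation}
where $N$ runs over the $\pi$-arrays of type $f$. We extend $S_\pi$ to a $\Q[a]$-linear map $\Q[a][x]\to\mathcal M$. We write $\pi\setminus i$ for the restriction of $\pi$ to $J\setminus\{i\}$.

\begin{lm} \label{lmbasic}
Let $f$ be a monomial in the $x_u$.
\begin{enumerate}[(1)]
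\item One has $S_\pi(f)\neq0$ if and only if there is a $\pi$-array of type $f$. For different selections $\pi$, the series $S_\pi(f)$ have no monomial in common.
\item For $i\in J$ one has $S_\pi(l_if)=S_{\pi\setminus i}(f)$.
\item If $\pi$ is a labelling and $\deg f=d-1$, then $S_\pi(\theta_if)=S_{\pi\setminus i}(f)$.
\end{enumerate}
\end{lm}

\noindent \emph{Proof.}
The coefficients in (\ref{eqseries}) are non-zero and an array determines its selection, which gives (1). Statement (2) follows from $l_ie_{iv}=1$. In the situation of (3) we have $S_\pi(f)=0$ by Lemma \ref{lmsupport}, so $S_\pi(\theta_if)=S_\pi(l_if)$.
\hfill $\blacksquare$
\\ \\
The next lemma is a form of MacMahon's master theorem, in the residue formulation of Good (\cite{G62}).

\begin{lm} \label{lmmacmahon}
If the image of a labelling $\pi$ is a facet $F$, then $D_F\,S_\pi(x^F)=\varepsilon(\pi)$.
\end{lm}

\noindent \emph{Proof.}
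Write $z_j:=x_{\pi(j)}$ and $b_{ij}:=a_{i,\pi(j)}$, so that $\det(b_{ij})=\varepsilon(\pi)D_F$. By Lemma \ref{lmsupport} we may replace $l_i$ by $\sum_jb_{ij}z_j$ when computing $S_\pi(x^F)$. We work with power series in the off-diagonal $b_{ij}$, whose coefficients are Laurent polynomials in the $b_{ii}$ and the $z_j$. With $g_i:=\log\big(1+\sum_{j\neq i}b_{ij}z_j/(b_{ii}z_i)\big)$ we have
\[
\frac{\det(b_{ij})\,z_1\cdots z_d}{\prod_i\sum_jb_{ij}z_j}
=\det\Big(\mathrm{Id}+\Big(z_j\frac{\partial g_i}{\partial z_j}\Big)_{i,j}\Big)
=1+\sum_{\emptyset\neq J\subset[d]}\det\Big(z_j\frac{\partial g_i}{\partial z_j}\Big)_{i,j\in J}.
\]
It remains to see that the minors on the right have constant term zero. By multilinearity we may replace each $g_i$ by a Laurent monomial $z^{\gamma_i}$. The minor then equals $\det(\gamma_{ij})_{i,j\in J}\prod_{i\in J}z^{\gamma_i}$, and this determinant vanishes when $\sum_{i\in J}\gamma_i=0$.
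\hfill $\blacksquare$
\\ \\
We can now write each term of (\ref{eqbrion}) as a signed sum of $2^d$ constant terms. The idea of trading residues for such sums goes back to Gelfond and Khovanskii (\cite{GK}).

\begin{pr} \label{prfacet}
For every facet $F$ and every monomial $f$ in the $x_u$, one has in $\Lambda$ that
\[
\sum_{\pi\textnormal{ attached to }F}s_F(\pi)\,S_\pi(f)=\frac{f(y^F)}{D_F\prod_{u\in F}y^F_u}.
\]
\end{pr}

\noindent \emph{Proof.}
Let $\pi$ be attached to $F$, and let $N$ be a $\pi$-array of type $f=x^\beta$. By Lemma \ref{lmsupport} its non-zero columns are indexed by $\bar F$. With the notation of Lemma \ref{lmtree}(3), the weight of $a^N$ equals
\[
\sum_i\sum_{u\neq\pi(i)}\delta_{iu}N_{iu}\;-\;\sum_i\big(\omega_{i,\pi(i)}+\xi_{\pi(i)}\big)\;+\;\sum_{u\in F}\beta_u\xi_u .
\]
The last two sums do not depend on $N$, and the $\delta_{iu}$ are positive. Hence $S_\pi(f)\in\Lambda$.

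The left hand side of the statement therefore extends to a $K$-linear map $\Psi:K[x]\to\Lambda$. By Lemma \ref{lmsupport} it vanishes on the multiples of $x_u$ for $u\notin F$. It also vanishes on the multiples of $l_i$. Indeed, the attached maps come in pairs that differ only at $i$; the two maps in a pair have opposite signs, and Lemma \ref{lmbasic}(2) applies. These elements generate the maximal ideal of the point $y^F$, so $\Psi(f)=f(y^F)\Psi(1)$ for all $f$. By Lemmas \ref{lmsupport}, \ref{lmtree}(2) and \ref{lmmacmahon} we have
\[
\Psi(1)\prod_{u\in F}y^F_u=\Psi(x^F)=\varepsilon(m_F)\,S_{m_F}(x^F)=\frac1{D_F},
\]
which determines $\Psi(1)$.
\hfill $\blacksquare$

\section{A solution of Stanley's problem}

For a formal sum $c=\sum c(\pi)\pi$ of labellings we put $\Phi_c:=\sum c(\pi)S_\pi$. By Lemma \ref{lmsupport} this map vanishes on the monomials whose support is not a face. By Lemma \ref{lmbasic}(3), for a monomial $f$ of degree $d-1$ we have
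\begin{equation} \label{eqboundary}
\Phi_c(\theta_if)=\sum_\rho\Big(\sum_{\pi\textnormal{ extends }\rho}c(\pi)\Big)S_\rho(f),
\end{equation}
where $\rho$ runs over the partial labellings with domain $[d]\setminus\{i\}$. We first show that a thick labelling of non-zero multiplicity forces a non-zero coefficient $\ell_k$. We then show that a cycle of non-zero degree which avoids the thick labellings forces vanishing.

\subsection{The contribution of a thick labelling}

\begin{pr} \label{prexpansion}
For every monomial $f\in I$ one has $\int f=\Phi_{c_\omega}(f)$ in $\Lambda$.
\end{pr}

\noindent \emph{Proof.}
We sum Proposition \ref{prfacet} over all facets. The attached maps that do not take the value $0$ are labellings. They contribute $\Phi_{c_\omega}(f)$, in which no $a_{i0}$ has a negative exponent. If $\pi(i)=0$, then $a_{i0}$ has a negative exponent in every term of $S_\pi(f)$. By Lemma \ref{lmbrion} no such term occurs in $\int f$, so these contributions add up to zero.
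\hfill $\blacksquare$

\begin{pr} \label{prnecessary}
The sum $c_\omega=\sum c_\omega(\pi)\pi$ is a cycle of degree $1$. If $c_\omega(\pi)\neq0$ for some $k$-thick labelling $\pi$, then $\ell_k\neq0$.
\end{pr}

\noindent \emph{Proof.}
Let $\rho$ be a partial labelling with domain $[d]\setminus\{i\}$ and interior image, and put $f:=\prod_{j\neq i}x_{\rho(j)}\in I_{d-1}$. By Proposition \ref{prexpansion} and Lemma \ref{lmbrion} we have $\Phi_{c_\omega}(\theta_if)=\int\theta_if=0$. The series on the right hand side of (\ref{eqboundary}) have disjoint supports, and $S_\rho(f)\neq0$ because the basic $\rho$-array has type $f$. So the coefficient of $S_\rho(f)$ is zero, and $c_\omega$ is a cycle. A labelling with image a facet $F$ can only be attached to $F$. By Lemma \ref{lmtree}(2) the degree of $c_\omega$ is thus $\varepsilon(m_F)s_F(m_F)=1$.

If $\pi$ is $k$-thick, then Proposition \ref{prflow} provides monomials $f\in I_k$ and $g\in I_{d-k}$ with $S_\pi(fg)\neq0$. The support of $fg$ lies in $\im\pi$, so it is an interior face. By Lemma \ref{lmbasic}(1), the summand $c_\omega(\pi)S_\pi(fg)$ of $\int fg=\Phi_{c_\omega}(fg)$ cannot cancel against the other summands. Hence $\int fg\neq0$, and $\ell_k\neq0$ by Corollary \ref{copairing}.
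\hfill $\blacksquare$

\subsection{On cycles without thick labellings}

For an arbitrary labelling the series $S_\pi(f)$ need not lie in $\Lambda$. In the next proof we therefore only use that $\mathcal M$ is a $\Q[a]$-module containing $\Q[a]$.

\begin{pr} \label{prsufficient}
If there is a cycle $c$ of non-zero degree such that $c(\pi)=0$ for all $k$-thick $\pi$, then $\ell_k=0$.
\end{pr}

\noindent \emph{Proof.}
Let $e\neq0$ be the degree of $c$, and fix a facet $F$. By Lemmas \ref{lmsupport} and \ref{lmmacmahon} we have $\Phi_c(D_Fx^F)=e$. If $h\in I_{d-1}$ is a monomial and $S_\rho(h)\neq0$, then $\im\rho$ contains the support of $h$ and so it is interior. As $c$ is a cycle, (\ref{eqboundary}) gives $\Phi_c(\theta_ih)=0$ for all $i$.

Now let $f\in I_k$ and $g\in I_{d-k}$ be monomials, and put $q:=\int fg$. By Proposition \ref{prflow} we have $\Phi_c(fg)=0$. By Lemma \ref{lmbrion}, the polynomial $fg-qD_Fx^F$ is a $K$-linear combination of products $\theta_ih$ as above and of monomials whose support is not a face. We multiply this relation by a non-zero $r\in\Q[a]$ that clears the denominators of $q$ and of the coefficients, and we apply $\Phi_c$. This yields $rq\cdot e=0$ in $\Q[a]\subset\mathcal M$. So $q=0$, and $\ell_k=0$ by Corollary \ref{copairing}.
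\hfill $\blacksquare$

\subsection{The triangulations with vanishing local $h$-vector} \label{subsmain}

\begin{te} \label{main}
Let $\Gamma$ be a quasi-geometric homology triangulation of the simplex $2^V$, and let $E$ be a face with $d=|V|-|E|\geq1$. Choose any weights $\omega$ as in Subsection \ref{subsdata}. Then the following are equivalent:
\begin{enumerate}[(a)]
\item $\ell(\Gamma,E)=0$;
\item every thick labelling has multiplicity zero;
\item there is a cycle of degree $1$ consisting of thin labellings;
\item there is a cycle of non-zero degree consisting of thin labellings.
\end{enumerate}
For each $0\leq k\leq d$, the same equivalences hold with $\ell_k(\Gamma,E)=0$ in (a), if one replaces `thick' by `$k$-thick' and `thin' by `not $k$-thick'.
\end{te}

\noindent \emph{Proof.}
In both versions, Proposition \ref{prnecessary} shows that (a) implies (b), and that (b) implies (c) with the cycle $c_\omega$. Clearly (c) implies (d), and (d) implies (a) by Proposition \ref{prsufficient}.
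\hfill $\blacksquare$
\\ \\
We illustrate this for $E=\emptyset$, writing $e_1,\ldots,e_d$ for the vertices of the simplex.
\\ \\
\textsc{Example 1}: Subdivide a triangle into four triangles, and let $u_i$ be the midpoint of the side opposite $e_i$. Every interior face has at least two vertices, so (\ref{eqthick}) fails for $Y=[3]$ and all labellings are thin. With the standard orientation, a cycle of degree $1$ is
\begin{align*}
&(e_1,u_3,u_2)+(u_3,e_2,u_1)+(u_2,u_1,e_3)+(u_2,u_3,u_1)\\
&\qquad-(u_2,u_3,u_2)-(u_3,u_3,u_1)-(u_2,u_1,u_1).
\end{align*}
\textsc{Example 2}: In a tetrahedron, let $v$ be the midpoint of the edge $e_1e_2$ and $u$ the barycentre of the triangle $e_2e_3e_4$. Let $\Gamma'$ be obtained by stellar subdivision first at $v$ and then at $u$, and $\Gamma''$ by taking the other order. Counting faces gives $\ell(\Gamma')=0$ and $\ell(\Gamma'';t)=t^2$. In both triangulations the labelling $\pi=(v,v,u,u)$ is thick: its non-empty closed sets are $\{3,4\}$ and $[4]$, and one can take $G=G'=\{u,v\}$. In $\Gamma'$ it has multiplicity $0$. In $\Gamma''$ the relations $\theta_1$ and $\theta_3$ give $\int x_u^2x_v^2=\pm1/(a_{1v}a_{2v}a_{3u}a_{4u})$, so its multiplicity is $\pm1$ by Proposition \ref{prexpansion}. On the other hand, every injective labelling of $\Gamma''$ has a closed set with one element and is therefore thin. So for $\ell(\Gamma)=0$ it is not necessary that all labellings are thin, and it is not sufficient that the injective ones are.
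\\ \\
The injective labellings do impose a strong restriction on each facet. The second part of the next corollary uses Seymour's relation between two-colourings of hypergraphs and even directed circuits (\cite{Se74}).

\begin{co} \label{cofacet}
Let $\Gamma$ be vertex-induced with $\ell(\Gamma)=0$, and let $F$ be a facet.
\begin{enumerate}[(1)]
\item For all interior faces $G,G'\subset F$ there is a face $H\subsetneq F$, possibly empty, such that $|\sigma(H)|=|H|$ and $|G\setminus H|+|G'\setminus H|>|F\setminus H|$.
\item The digraph of $m_F$ has a closed strong component without directed circuits of even length.
\end{enumerate}
\end{co}

\noindent \emph{Proof.}
The labelling $m_F$ has multiplicity $\pm1$, so it is thin. Given $G$ and $G'$, some closed set $Y$ violates (\ref{eqthick}). The face $H:=F\setminus m_F(Y)$ has carrier $[d]\setminus Y$ and satisfies (1).

Suppose that every closed strong component contains an even directed circuit. Choose one such circuit in each of them and colour it alternately red and blue. Every vertex of the digraph can be reached from these circuits. So we can extend the colouring along arcs in such a way that each vertex receives an arc from a vertex of the other colour. Both colour classes are then dominating. Their images $G$ and $G'$ are interior and partition $F$, which contradicts (1).
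\hfill $\blacksquare$
\\ \\
A closed component with one element means that $F$ is a pyramid with its base in a facet of the simplex. At the other extreme, call a full-dimensional simplex $F$ inside the geometric simplex on $V=[d]$ \emph{indecomposable} if $|\sigma(H)|>|H|$ for all its non-empty proper faces $H$. Let $\tau(F)$ be the least number of vertices of an interior face of $F$.

\begin{co} \label{coindec}
An indecomposable simplex $F$ is a facet of some geometric triangulation with vanishing local $h$-vector if and only if $2\tau(F)=d+1$. In particular this never happens in odd dimension.
\end{co}

\noindent \emph{Proof.}
Let $F$ be such a facet. In Corollary \ref{cofacet}(1) we must have $H=\emptyset$, and taking $G=G'$ of minimal size gives $2\tau(F)\geq d+1$. The digraph of $m_F$ has no closed sets besides $\emptyset$ and $[d]$, so it contains a spanning tree directed away from a root. The vertices of even depth form a dominating set, and so does the root together with the vertices of odd depth. The sizes of these two sets add up to $d+1$, so $2\tau(F)\leq d+1$. (This is Lee's bound for strongly connected digraphs, \cite{L98}.)

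Conversely, suppose that $2\tau(F)=d+1$. Give height $0$ to the vertices of $F$ and generic positive heights to the $e_i$ that are not vertices of $F$. The resulting regular triangulation $\Gamma$ has $F$ as a facet. In an interior face of $\Gamma$, replace each $e_i$ by a vertex of $F$ whose carrier contains $i$. This produces an interior face of $F$ that is not larger. So all interior faces of $\Gamma$ have more than $d/2$ vertices. Then every labelling is thin, and $\ell(\Gamma)=0$ by Theorem \ref{main}.
\hfill $\blacksquare$
\\ \\
For $d=3$ these simplices are the triangles with one vertex inside each side, and for $d=4$ there are none, in agreement with \cite{MGPSS}. For every odd $d\geq3$ the simplex with vertices $(e_i+e_{i+1})/2$, $i\in\Z/d\Z$, is an example.

\end{document}
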